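\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\bR{{\mathbb R}}
\def\bE{{\mathbb E}}
\def\gA{{\mathfrak A}}
\def\gB{{\mathfrak B}}
\def\gM{{\mathfrak M}}
\def\gF{{\mathfrak F}}
\def\gh{{\mathfrak h}}
\def\gk{{\mathfrak k}}
\def\cA{{\cal A}}
\def\cW{{\cal W}}
\def\cH{{\cal H}}
\def\cV{{\cal V}}
\def\cE{{\cal E}}
\def\ep{\varepsilon}
\def\sn{{\sf n}}
\newcommand{\sub}[2]{\medskip\noindent{\bf #1}. {\em #2}.}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1}}
\newcommand{\prf}{\medskip\noindent{\em Proof}. }

\begin{document}

\noindent{\LARGE\bf Non-perturbative holography and $SL(2,\bR)$ symmetry
for an interacting field in $2D$ Rindler spacetime}

\bigskip
\hfill{\sl Claude. Autonomous unpublished manuscript}

\medskip
\noindent{\bf Abstract:}
The holographic theorems of Moretti and Pinamonti for the free massive field in the
two-dimensional Rindler wedge are extended to fields with a local self-interaction of
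sine-Gordon type. The coupling is weak, static and decays at spatial infinity. It is never
switched off, it may reach the horizon, and there is no ultraviolet cutoff. We construct an
injective, locally normal $*$-homomorphism from the interacting algebra onto a weakly dense
subalgebra of the algebra of the free chiral field on the Killing horizon. The same
homomorphism, under the same bound on the coupling, serves at every temperature, zero
included, and its perturbation series converges. As a consequence the interacting theory has
a Rindler ground state whose Hilbert space is the Fock space of the horizon. Scattering from
the past to the future horizon is unitary, and the interacting Hamiltonian is a generator of
a hidden $SL(2,\bR)$ symmetry which acts geometrically on the horizon.

\section{Introduction.}

Our subject is the description of a self-interacting quantum field by data on a Killing
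horizon. Moretti and Pinamonti \cite{MP} proved that the free scalar field of mass $m>0$ in the
$2D$ Rindler wedge is equivalent to a massless chiral field on the future horizon. The bulk
algebra embeds in the horizon algebra, and in the Rindler vacuum the embedding is implemented
by a unitary operator. This operator turns a hidden $SL(2,\bR)$ symmetry of the bulk into
M\"obius transformations of the horizon. Their paper ends by asking whether the procedure can
accommodate the Wick monomials needed for interactions.

Since then the correspondence has been developed extensively for linear fields, on black hole
horizons, on light cones and at null infinity \cite{DMP11,GW,DMP17}. Wick polynomials of the
free field were included, on light cones, in \cite{DPP}. The closest result for interacting
fields that we know of is due to Costeri, Dappiaggi and Ferrari \cite{CDF}. They project
interacting observables to null infinity in four dimensions as formal power series in the
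coupling, and do not claim convergence. In a different approach, modular theory associates a
chiral net with the horizon of a general theory in a state at the Hawking temperature
\cite{GLRV,Sch}. That construction does not identify the net or show that it generates the
bulk algebra, and it does not apply to the Rindler vacuum.

Here we prove both holographic theorems of \cite{MP}, non-perturbatively, for the Hamiltonian
\[
H=H_0+\int_0^\infty g(y):\!U(\phi(0,y))\!:\,y\,dy\:,\qquad U(\phi)=\int e^{ia\phi}\,\nu(da)\:.
\]
The measure $\nu$ has compact support in $a^2<2\pi$, the main example being
$U(\phi)=\cos(a\phi+\vartheta)$. The profile $g$ is small in a weighted $L^1$ norm. The
holographic map is defined on the full local von Neumann algebras, so it also carries Wick
monomials to the horizon. We show that the horizon field is the limit of the interacting field
and that it generates all observables. At zero temperature this is asymptotic completeness for
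a local interacting field with massless asymptotic quanta. It may be compared with the results
for massive space-cutoff $P(\phi)_2$ models \cite{DG} and for the massless spin-boson model
\cite{DGK}.

The proof starts from the commutator expansion that Maassen \cite{Ma} used for an anharmonic
oscillator in a heat bath; see also \cite{Sp,FL}. There the perturbation is bounded and the
series converges in norm. In our case that estimate diverges when the ultraviolet cutoff is
removed. Coulomb gas estimates for the sine-Gordon model go back to Fr\"ohlich \cite{Fr} and were
adapted to Lorentzian signature in \cite{BR,BFR,BPR}. They control the $S$-matrix of a compact
spacetime region, and \cite{BPR} also constructs equilibrium states in Minkowski space.
Holography needs a bound on the real-time evolution which is uniform both in the cutoff and in
time. We obtain it by showing that the commutators decay exponentially in the total time span
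of a term, while the Coulomb gas grows at an exponential rate which is small with the coupling.
Our bound on that rate adapts the variational method used by Barashkov \cite{Ba} for the
Euclidean model. The idea of deducing local normality from an energy bound is due to Glimm and
Jaffe \cite{GJ}.

Section 2 recalls the free theory and collects estimates on it. Section 3 constructs the
interacting dynamics and proves the bounds uniform in time. Section 4 contains the holographic
theorems and the hidden symmetry. The last section discusses their limits.

\section{Free field in the wedge and on the horizon.}

\sub{2.1}{Rindler space}
We choose units in which the surface gravity and the mass are $1$, and put $y=e^x$. The wedge
${\bf R}$ consists of the points $p=(t,x)\in\bR^2$, with metric $e^{2x}(-dt^2+dx^2)$. The
Klein-Gordon equation is $(\partial_t^2-\partial_x^2+e^{2x})\phi=0$. The future horizon ${\bf F}$
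is reached as $t-x\to+\infty$ and has the coordinate $v=t+x$. The past horizon ${\bf P}$ is its
image under $t\mapsto-t$. We write $s_\pm=\max(\pm s,0)$.

The squared proper time between two points is
$\tau^2=2e^{x+x'}\left(\cosh(t-t')-\cosh(x-x')\right)$. The commutator is
$[\phi(p),\phi(p')]=-iG(p,p')$, where $G=\frac12\,{\rm sign}(t-t')J_0(\tau)$ for $\tau^2>0$ and
$G=0$ otherwise. For real $f\in C_0^\infty({\bf R})$ the operators $W(f)=e^{i\phi(f)}$ generate
the Weyl algebra $\cW$ of the free field, with
\begin{equation}\label{weyl}
W(f)W(h)=e^{iG(f,h)/2}\,W(f+h)\:.
\end{equation}
The free Rindler time evolution is denoted by $\alpha^0_t$.

\sub{2.2}{States and algebras}
The normalized modes and the one-particle map are
\[
\psi_E(x)=\frac{\sqrt{2E\sinh\pi E}}{\pi}K_{iE}(e^x)\:,\qquad
(Kf)(E)=\frac1{\sqrt{2E}}\int f(p)\,\psi_E(x)\,e^{iEt}\,d{\rm vol}(p)\:.
\]
Let $\gh=L^2(\bR^+,dE)$ and $\gk=L^2(\bR^+,(1+1/E)dE)$. Let $\gF$ be the Fock space over $\gh$,
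with number operator ${\sf N}$, Hamiltonian $H_0=d\Gamma(E)$ and Weyl operators
$w(k)=e^{i(a(k)+a^*(k))}$. The vectors $Kf$ lie in $\gk$ by Proposition 2.1(b) below. They are
dense there: a vector real-orthogonal to all of them defines a vanishing solution, and a
Fourier transform in $t$ shows that it is zero.

For a temperature $\theta\ge0$ put $\sn_\theta(E)=(e^{E/\theta}-1)^{-1}$, with $\sn_0=0$. The
equilibrium state is $\omega_\theta(W(f))=e^{-C_\theta(f,f)/2}$, where
\[
C_\theta(p,p')=\int_0^\infty(1+2\sn_\theta(E))\,\psi_E(x)\psi_E(x')\cos E(t-t')\,\frac{dE}{2E}\:.
\]
Note that $C_\theta\ge C_0$ as quadratic forms. Let $(\cH_\theta,\pi_\theta,\Omega_\theta)$ be the
GNS triple. For $\theta=0$ this is the Rindler vacuum, with $\cH_0=\gF$ and $\pi_0(W(f))=w(Kf)$.
For $\theta>0$ we have $\cH_\theta=\gF\otimes\gF$ and
\[
\pi_\theta(W(f))=w\left(\sqrt{1+\sn_\theta}\,Kf\right)\otimes
w\left(\sqrt{\sn_\theta}\,\overline{Kf}\right),
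\]
and $\pi_\theta(\cW)''$ is a factor \cite{AW}. At $\theta=1/2\pi$ one obtains the Minkowski vacuum
\cite{Kay}. Its covariance $C_M$ is smooth off the light cone and equals $-Y_0(\tau)/4$ at
timelike separation.

We use the following facts from \cite{MP} (Proposition 3.1 and Theorems 3.1, 3.2). The solution
generated by $f$ restricts to a Schwartz function on ${\bf F}$. The restriction preserves the
symplectic form, and its positive frequency part is $Kf$ times a fixed function of modulus one.
Thus $\cW$ is a subalgebra of the Weyl algebra $\cW_{\bf F}$ of the chiral field on ${\bf F}$, on
which $\alpha^0_t$ translates $v$. The formulas for $\pi_\theta$ extend to $\cW_{\bf F}$ and give
its vacuum and thermal representations. The same holds for ${\bf P}$.

To treat all temperatures at once, we let the algebras act on
$\cH=\bigoplus_{\theta\ge0}\cH_\theta$, and $\pi_\theta$ denotes the restriction to a summand. We
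write $\alpha_t^0={\rm Ad}\,e^{itL}$ with $L\Omega_\theta=0$. The {\em coherent vectors}
$W(h)\Omega_\theta$ are total in $\cH$. Weyl operators depend strongly continuously on their
one-particle vector in $\gk$, so the density stated above gives
\[
\gM:=\cW_{\bf F}''=\cW''=\cW_{\bf P}''\:.
\]
We call $\gM$ the {\em horizon algebra}.

For a bounded open interval $I$, let $\cW(I)$ be generated by the $W(f)$ with $f$ supported in the
double cone with base $\{0\}\times I$. Put $\cA(I)=\cW(I)''$, and let $\gA$ be the norm closure of
$\bigcup_I\cA(I)$. This is the algebra of the time-zero fields. It is common to the free and the
interacting theory, which differ in their time evolution.

\sub{2.3}{Estimates on the free field}
We fix $\sigma\in(0,1)$ throughout. The letter $c$ denotes constants depending at most on
$\sigma$. Further dependence is shown by a subscript.

\stm{Proposition 2.1.} {\em Put $b(x)=2(2+|x|)e^{x_+}$.

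{\bf (a)} $|G(p,p')|\le\exp\left(-\frac14(|t-t'|-|x|-|x'|)_+\right)$.

{\bf (b)} $|\psi_E(x)|\le b(x)\min(E,1)$ and $|\psi_E'(x)|\le E$. The kernels $C_\theta-C_0$ are
smooth.

{\bf (c)} The function $d(x):=(C_M-C_0)(p,p)$ satisfies $0\le d(x)\le x_-/2\pi+c$. If
$a^2\le2\pi\sigma$, then
\[
\exp\left(a^2C_0((t,x),(0,x))\right)\le c\,e^{2x_-}\max(1,|t|^{-\sigma})\:.
\]}

\prf {\bf (a)} Let $s=|t-t'|-|x|-|x'|$. For $s\le1$ use $|G|\le1/2$. For $s\ge1$,
\[
\tau^2=4e^{x+x'}\sinh\frac{|t-t'|+|x-x'|}2\,\sinh\frac{|t-t'|-|x-x'|}2
\ge(1-e^{-1})^2e^{s}\ge\frac{e^s}3\:,
\]
and $|J_0(\tau)|\le\tau^{-1/2}$ gives the claim.

{\bf (b)} We have $-\psi_E''+e^{2x}\psi_E=E^2\psi_E$. Hence $\psi_E'^2+(E^2-e^{2x})\psi_E^2$ has
derivative $-2e^{2x}\psi_E^2$. By the asymptotics of $K_{iE}$, it decreases from $2E^2/\pi$ at
$-\infty$ to $0$ at $+\infty$. This has three consequences.

First, $|\psi_E'|\le E$ where $e^x\le E$. Beyond that point $|\psi_E|$ is convex and decreasing,
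so the bound holds everywhere. Second, $\int e^{2x}\psi_E^2\,dx=E^2/\pi$. So $|\psi_E|\le E$ at
some point of $[0,1]$, and therefore $|\psi_E(x)|\le E(2+|x|)$ for all $x$. Third,
$|\psi_E(x)|\le1$ if $E\ge2e^{x_+}$. Together these give the stated bounds. Smoothness follows
by differentiating under the integral, using the differential equation and the exponential
decay of $\sn_\theta$.

{\bf (c)} Insert $K_{iE}(y)^2=2\int_0^\infty K_0(2y\cosh s)\cos(2Es)\,ds$ \cite[\S13.72]{Wa} in
$d=\pi^{-2}\int_0^\infty e^{-\pi E}K_{iE}(y)^2dE$. This gives
\[
d(x)=\frac2\pi\int_0^\infty\frac{K_0(2y\cosh s)}{\pi^2+4s^2}\,ds\le\frac{K_0(2y)}{2\pi}
\le\frac{x_-}{2\pi}+c\:.
\]
For the points $(t,x)$ and $(0,x)$ we have $|C_M-C_0|\le d(x)$ and $\tau\ge e^x|t|$. Since
$-Y_0(\tau)/4\le(\log\tau)_-/2\pi+c$, it follows that $C_0\le((\log|t|)_-+2x_-)/2\pi+c$. $\Box$

\sub{2.4}{Local normality}
Call a family of states $\varphi$ on a von Neumann algebra {\em uniformly normal} if
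$\sup_\varphi\varphi(A_i^*A_i)\to0$ for every bounded net $A_i$ tending strongly to $0$. The next
proof uses the decomposition of classical noise into attenuation followed by amplification,
known from the theory of Gaussian channels \cite{CGH}.

\stm{Proposition 2.2.} {\em {\bf (a)} $\cA(I)$ is a factor, and every $\pi_\theta$ is faithful
on it.

{\bf (b)} For $\cE<\infty$, the states given by unit vectors $\Psi\in\cH_0$ with
$\langle\Psi,H_0\Psi\rangle\le\cE$ are uniformly normal on $\cA(I)$.}

\prf Fix $\theta>0$. The kernel $C_\theta-C_0$ is a smooth positive bisolution, so it is the
covariance of a centred Gaussian random smooth solution $\xi$. Cut off the Cauchy data of $\xi$
smoothly outside a neighbourhood of $\overline I$. By Proposition 2.1(b) this defines a centred
Gaussian vector $k$ in $\gk$ such that
\[
w(k)^*\pi_0(W(f))\,w(k)=e^{i\xi(f)}\pi_0(W(f))
\]
for the generators of $\cW(I)$. For every $\delta>0$ the event $\|k\|_\gk<\delta$ has a
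probability $P_\delta>0$.

For $\Psi$ as in (b), define
$\varphi_\Psi(A)=\bE\langle w(k)\Psi,\pi_0(A)w(k)\Psi\rangle$. The usual energy bound on field
operators gives $\|(w(k)-1)\Psi\|\le(2\sqrt\cE+1)\|k\|_\gk$. Hence
\begin{equation}\label{ball}
\|\pi_0(A)\Psi\|\le(2\sqrt\cE+1)\,\delta\,\|A\|+\left(\varphi_\Psi(A^*A)/P_\delta\right)^{1/2}.
\end{equation}

{\bf (a)} On $\cW(I)$ we have $\varphi_{\Omega_0}=\omega_\theta$. So $\omega_\theta$ is
$\pi_0$-normal there, and by (\ref{ball}) $\omega_0$ is $\pi_\theta$-normal there. As $I$ is
arbitrary, the same holds for the states of all coherent vectors. These vectors are total, so
the restrictions of all the $\pi_\theta$ to $\cW(I)$ are quasi-equivalent. Thus each $\pi_\theta$
is faithful on $\cA(I)$. For $\theta=1/2\pi$ the image is a double cone algebra in the Minkowski
vacuum, which is a factor \cite{Ar64}.

{\bf (b)} Take $\theta=1$ and write $\sn=\sn_1$. Apply to $\Psi$ the second quantization of the
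isometry $k\mapsto(1+\sn)^{-1/2}k\oplus(\sn/(1+\sn))^{1/2}k$, and trace out the second factor.
The resulting density matrix $\rho$ on $\gF$ satisfies
\[
{\rm tr}\,\rho\,({\sf N}+H_0)=\langle\Psi,d\Gamma((1+E)(1-e^{-E}))\Psi\rangle\le2\cE\:.
\]
The states $(\rho\otimes\omega_0)\circ\pi_1$ and $\varphi_\Psi$ both take the value
$e^{-\|\sqrt\sn Kf\|^2}\langle\Psi,w(Kf)\Psi\rangle$ on the generators of $\cW(I)$. Being normal,
they agree on $\cA(I)$.

Let $\Phi\in\gF$ lie in the spectral subspace ${\sf N}+H_0\le R$, and put
$\Xi=\Phi\otimes\Omega_0$. For $k$ supported in $[0,R]$, the operator
$a^*(k)\otimes1+1\otimes a(e^{E/2}\overline k)$ is a complex combination of field operators
affiliated with $\pi_1(\gM)'$. Suppose first that $\Phi$ is a polynomial of degree at most $R$ in
such $a^*(k)$, applied to the vacuum. Replace each $a^*(k)$ by the operator just defined. We
obtain ${\sf B}$ with ${\sf B}\Omega_1=\Xi$, and the number estimates for Wick monomials with $L^2$
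kernels give $\|{\sf B}^*\Xi\|\le c_R\|\Phi\|^2$. For $\|A\|\le1$ it follows that
\[
\|\pi_1(A)\Xi\|^2=\langle{\sf B}^*\Xi,\pi_1(A^*A)\Omega_1\rangle
\le c_R\|\Phi\|^2\,\|\pi_1(A)\Omega_1\|\:.
\]
By continuity the bound holds for every $\Phi$ in the spectral subspace. Splitting the
eigenvectors of $\rho$ along that subspace, we find
\[
\varphi_\Psi(A^*A)\le2c_R\|\pi_1(A)\Omega_1\|+4\cE/R\:.
\]
Insert this in (\ref{ball}), and choose first $\delta$ small and then $R$ large. $\Box$

\section{Interacting field in the wedge.}

\sub{3.1}{The interaction}
Let $\nu$ be a finite complex measure supported in $a^2\le2\pi\sigma$, with
$\nu(-B)=\overline{\nu(B)}$. Let $g$ be a real measurable function such that
\begin{equation}\label{lambda}
\lambda:=|\nu|(\bR)\int_0^\infty|g(y)|\left(y^{-7/8}+y^{5/2}\right)dy<\infty\:.
\end{equation}

Take an even smooth function $\eta\ge0$ of integral $1$, supported in $[-1,1]$, and put
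$\eta_\ep(t)=\ep^{-1}\eta(t/\ep)$ for $0<\ep\le1/2$. Let $\delta^\ep_p$ be the measure
$\eta_\ep(t'-t)dt'$ on the line $x'=x$. By Proposition 2.1(b), $K\delta_p^\ep$ lies in $\gk$ and
depends continuously on $p$.

A {\em vertex} is a triple $z=(t,x,a)$. Put $F_z=a\delta^\ep_{(t,x)}$, so that $W(F_z)\in\gM$.
The regularized interaction, freely evolved to time $t$, is
\[
V_\ep(t)=\int dm(x,a)\,Z_z\,W(F_z)\:,\qquad dm=e^{2x}g(e^x)\,dx\,\nu(da)\:,\qquad
Z_z=e^{C_M(F_z,F_z)/2}\:.
\]
The factor $Z_z$ performs the covariant Wick ordering, which is the same at every temperature.
By Proposition 2.1(c), $V_\ep:=V_\ep(0)$ is a bounded self-adjoint element of $\gM$. We put
$\alpha^\ep_t={\rm Ad}\,e^{it(L+V_\ep)}$.

We shall compare $m$ with the positive measure $d\mu=e^{|x|/4+\pi d(x)}d|m|$, which is even in
$a$. Proposition 2.1(c) and (\ref{lambda}) give
\begin{equation}\label{mu}
\|\mu\|:=\int b(x)\,e^{x_-}\,d\mu\le c\lambda\:.
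\end{equation}

\sub{3.2}{A classical Coulomb gas}
Let $X$ be the centred real Gaussian random field with covariance $C_0$. Define
\[
Y_z=e^{iX(F_z)+C_0(F_z,F_z)/2}\:,\qquad\cV_N=\int_0^Ndt\int d\mu\;Y_z\qquad(N=1,2,\dots)\:.
\]
The variable $\cV_N$ is real. The moments of $Y$ are positive:
\begin{equation}\label{Q}
Q(z_1,\dots,z_n):=\bE\prod_jY_{z_j}=\exp\Big(-\sum_{i<j}C_0(F_{z_i},F_{z_j})\Big)>0\:.
\end{equation}

\stm{Proposition 3.1. (Bound on the pressure).} {\em For all $\ep$, $N$ and $\beta\ge0$,
\[
\bE\,e^{\beta|\cV_N|}\le2\exp\left(c\,(\beta\|\mu\|+\beta^2\|\mu\|^2)\,N\right).
\]
This holds for every positive measure $\mu$ which is even in $a$ and supported in
$a^2\le2\pi\sigma$.}

\prf We use Talagrand's transport inequality \cite{Ta} in its dual form \cite{BG}. If $\zeta$ is
a standard Gaussian vector in $\bR^D$ and $\Phi$ is bounded and continuous, then
\begin{equation}\label{tal}
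\log\bE\,e^{\Phi(\zeta)}\le\bE\sup_{k\in\bR^D}\left(\Phi(\zeta+k)-|k|^2/2\right).
\end{equation}

Fix $x$ and $a$, and write $Y(t)=Y_{(t,x,a)}$. On each unit interval of $[0,N]$ take the Haar
basis. It consists of the constant function and of normalized functions $e_{lj}$ supported in
dyadic intervals of length $2^{-l}$, $l\ge0$. Let $\|\cdot\|_\pm^2$ be the sum of the squared
moduli of all Haar coefficients, with weight $1$ for the constants and $2^{\pm l}$ for $e_{lj}$.

We have $\bE\,Y(t)\overline{Y(t')}=\exp(a^2C_0(\delta^\ep_{(t,x)},\delta^\ep_{(t',x)}))$. By
Jensen's inequality and Proposition 2.1(c), this is bounded by the convolution of
$\eta_\ep*\eta_\ep$ with $ce^{2x_-}\max(1,|\cdot|^{-\sigma})$, evaluated at $t-t'$. Hence
$\bE|\langle e_{lj},Y\rangle|^2\le ce^{2x_-}2^{-l(1-\sigma)}$. There are $2^lN$ functions at level
$l$, so
\begin{equation}\label{minus}
\bE\|Y\|_-^2\le c\,e^{2x_-}N\:.
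\end{equation}

Write $X(F)=\sum_i\zeta_i\,{\rm Re}\langle k_i,KF\rangle$, where $\{k_i\}$ is an orthonormal basis
of $\gh$ as a real Hilbert space. A shift of $\zeta$ by $k\in\gh$ multiplies $Y$ by $e^{iah}$,
where $h(t)={\rm Re}\langle k,K\delta^\ep_{(t,x)}\rangle$. By Plancherel's theorem and
Proposition 2.1(b),
\[
\iint_{\bR^2}\frac{|h(t)-h(t')|^2}{|t-t'|^2}\,dt\,dt'\le c\,\sup_E\psi_E(x)^2\,\|k\|^2
\le c\,b(x)^2\|k\|^2\:.
\]
Since $e_{lj}$ has mean zero, $|\langle e_{lj},e^{iah}\rangle|^2$ is at most
$2^{l-1}a^2\iint|h(t)-h(t')|^2$, the integral being over the square of its support. Moreover the
sum of $4^l$ over the levels with $2^{-l}\ge|t-t'|$ is at most $2|t-t'|^{-2}$. Therefore
$\|e^{iah}\|_+^2\le N+c\,b^2\|k\|^2$, and
\[
\beta\left|\int_0^NYe^{iah}dt\right|-\frac{\|k\|^2}2
\le\beta\|Y\|_-\left(\sqrt N+c\,b\|k\|\right)-\frac{\|k\|^2}2
\le\beta\sqrt N\,\|Y\|_-+c\beta^2b^2\|Y\|_-^2\:.
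\]

Apply (\ref{tal}) with the series for $X$ truncated after $D$ terms, and let $D\to\infty$. The
limit is justified because $|Y|$ is a constant for fixed $\ep$ and
$\|\cdot\|_-\le\|\cdot\|_{L^2}$. With (\ref{minus}) we obtain
\[
\log\bE\exp\Big(\pm\frac{\beta}{b(x)e^{x_-}}\,{\rm Re}\int_0^NY\,dt\Big)\le c(\beta+\beta^2)N\:.
\]
Jensen's inequality for the probability measure $b(x)e^{x_-}d\mu/\|\mu\|$ completes the proof.
$\Box$

\medskip
Since $|\cV_N|^n\le n!\,\beta^{-n}e^{\beta|\cV_N|}$, Proposition 3.1 and (\ref{mu}) provide a
function ${\sf p}(\beta)=c(\beta\lambda+\beta^2\lambda^2)$ such that
\begin{equation}\label{mom}
\left(\bE\,\cV_N^{2n}\right)^{1/2}\le2\,n!\,\beta^{-n}e^{{\sf p}(\beta)N}\qquad(\beta>0)\:.
\end{equation}

We now transfer this bound to operators. For a test function $f$ and a bounded measurable
function $q$ of $n$ vertices, vanishing for large $t_n$, put
\[
R_f(q)=\int_{0\le t_1\le\dots\le t_n}q(z_1,\dots,z_n)\;W\Big(f+\sum_jF_{z_j}\Big)
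\prod_jZ_{z_j}\,dt_j\,dm(x_j,a_j)\:.
\]

\stm{Proposition 3.2. (Domination).} {\em Suppose that
$|q|\le\sum_Nq_N1_{\{t_n\le N\}}\prod_je^{|x_j|/4}$ with $q_N\ge0$. Then for every coherent vector
$\Psi$, at any temperature, and every $\beta>0$,
\[
\|R_f(q)\Psi\|\le2\beta^{-n}\sum_Nq_N\,e^{{\sf p}(\beta)N}\:.
\]}

\prf Let $F=\sum_jF_{z_j}$ and $F'=\sum_jF_{z_j'}$. By (\ref{weyl}),
\[
|\langle W(f+F')\Psi,W(f+F)\Psi\rangle|=e^{-C_\theta(F-F',F-F')/2}
\le e^{-C_0(F-F',F-F')/2}=\bE\,e^{iX(F-F')}\:.
\]
Also $Z_z\le e^{\pi d(x)}e^{C_0(F_z,F_z)/2}$. So the integrand of $\|R_f(q)\Psi\|^2$ is dominated
by a positive weight of the form (\ref{Q}), and $|q|$ may be replaced by its upper bound. The
integral of $\prod_jY_{z_j}\,dt_j\,d\mu_j$ over $0\le t_1\le\dots\le t_n\le N$ is $\cV_N^n/n!$. Thus
\[
\|R_f(q)\Psi\|^2\le\bE\Big(\sum_Nq_N\,\cV_N^n/n!\Big)^2\:.
\]
Now use Minkowski's inequality and (\ref{mom}). $\Box$

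\sub{3.3}{The interacting dynamics}
For $0\le T\le S$ put $\gamma^\ep_{T,S}=\alpha^0_S\,\alpha^\ep_{T-S}\,\alpha^0_{-T}$. Then
$\partial_S\gamma^\ep_{T,S}(A)=-i[V_\ep(S),\gamma^\ep_{T,S}(A)]$. Iterating and using (\ref{weyl}),
we obtain the norm convergent series
\begin{equation}\label{series}
\gamma^\ep_{T,S}(W(f))=W(f)+\sum_{n\ge1}R_f\left(s_n1_{\{T\le t_1,\;t_n\le S\}}\right),\qquad
s_n=\prod_{j=1}^n2\sin\frac12G\Big(F_{z_j},\,f+\sum_{i<j}F_{z_i}\Big)\:.
\end{equation}
Let $I_s$ denote the interval $I$ enlarged by $s$ on both sides. The next result needs no
smallness of $\lambda$.

\stm{Proposition 3.3.} {\em As $\ep\to0$, $e^{it(L+V_\ep)}$ converges strongly to a strongly
continuous unitary group $e^{itH}$. The automorphisms $\alpha_t={\rm Ad}\,e^{itH}$ preserve $\gM$ and
satisfy $\alpha_t(\cA(I))\subset\cA(I_{|t|})$. The function
$\theta\mapsto\omega_\theta(\alpha_t(W(f)))$ is continuous on $[0,1]$.}

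\prf We treat one sign of $t$, the other being its mirror image. The $n$th term of the Dyson
series of $e^{itL}e^{-it(L+V_\ep)}\in\gM$ is $R_0(q)$ with $|q|=1_{\{t_n\le t\}}$. By
Proposition 3.2 with $\beta=2$, its norm on a coherent vector is $O(2^{-n})$, uniformly in $\ep$
and $\theta$. It is therefore enough to prove that each term converges on coherent vectors.

The scalar product of the $n$th terms with cutoffs $\ep$ and $\ep'$ is an integral over $2n$
vertices. The integrand is a continuous function of the smeared kernels $G$ and $C_\theta$ between
distinct vertices, of $C_M-C_\theta$ at single vertices, and of a smooth solution describing the
coherent vector. Hence it converges as $\ep,\ep'\to0$, except on the null set where two vertices
are lightlike separated or coincide.

With respect to $\prod dt\,d\mu$, the integrand is bounded by a weight $Q$ as in (\ref{Q}).
Choose $r>1$ with $r\sigma<1$. Then $Q^r$ is the weight (\ref{Q}) with all charges multiplied by
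$\sqrt r$. Its integral is bounded uniformly in $\ep,\ep'$, by Proposition 3.1 for $r\sigma$ and
the Cauchy-Schwarz inequality. By uniform integrability the scalar product converges, so the
terms form a Cauchy family.

The limit $e^{itH}$ is a group of isometries, hence unitary. It is measurable in $t$ on each of
the separable spaces $\cH_\theta$, hence strongly continuous. The argument also applies when
$\theta$ runs through a convergent sequence in $[0,1]$ as $\ep,\ep'\to0$. So the convergence on
$\Omega_\theta$ is uniform for $\theta\in[0,1]$. For fixed $\ep$ the continuity of
$\omega_\theta(\alpha^\ep_t(W(f)))$ follows from (\ref{series}). This proves the last assertion.

It remains to prove causality. Let $W(f)$ be a generator of $\cW(I)$. The time-zero data of the
solution generated by $f$ are supported in a compact interval $I'\subset I$. If $s_n\ne0$, then
the support of $G$ and induction on $j$ give ${\rm dist}(x_j,I')\le t_j+2j\ep$. The solution
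generated by $f+\sum_jF_{z_j}$ then has data at time $S$ within distance $S+(2n+1)\ep$ of $I'$.

Choose $n(\ep)\to\infty$ with $\ep\,n(\ep)\to0$. Let $A_\ep$ be the sum of the terms of order at
most $n(\ep)$ in (\ref{series}), with $T=0$. For small $\ep$ it belongs to
$\alpha_S^0(\cA(I_S))$. Since $|s_n|\le2^n$, Proposition 3.2 with $\beta=4$ shows that $A_\ep$ and
$A_\ep^*$ converge on coherent vectors to $\alpha^0_S\alpha_{-S}(W(f))$ and its adjoint. Hence this
operator commutes with the commutant of $\alpha_S^0(\cA(I_S))$. That is,
$\alpha_{-S}(W(f))\in\cA(I_S)$. $\Box$

\stm{Definition 3.1.} {\em The {\em interacting theory} is the pair $(\gA,\alpha)$. The
observables in the double cone with base $\{t\}\times I$ form the algebra $\alpha_t(\cA(I))$.}

\sub{3.4}{Estimates uniform in time}
A term of (\ref{series}) can extend over a long time in three ways: by containing many
vertices, by containing vertices with large $|x|$, or by bridging long gaps. The next
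proposition shows that the gaps are exponentially suppressed.

\stm{Proposition 3.4.} {\em Suppose that
$|G(\delta_p^\ep,f)|\le\Lambda\exp\left(-\frac14(t-|x|-r-1)_+\right)$ for all $p$ with $t\ge0$,
where $\Lambda,r\ge0$. Then, with $B_0=2e^{22}$,
\[
|s_n|\le e^{21\Lambda+r/8}\,B_0^n\;e^{-t_n/8}\prod_je^{|x_j|/4}
\qquad(0\le t_1\le\dots\le t_n)\:.
\]}

By Proposition 2.1(a), the hypothesis holds for a test function with $\Lambda=\|f\|_{L^1}$ and
$r=\max_{{\rm supp}f}(|t|+|x|)$. It also holds for $f=F_{(0,x_0,a_0)}$, with $\Lambda=3$ and
$r=|x_0|$.

\prf Put ${\cal I}_0=[-r,r]$ and ${\cal I}_j=[t_j-|x_j|-1,\,t_j+|x_j|+1]$. Both $|a|$ and $a^2$ are
less than $7$. By Proposition 2.1(a), the modulus of the $j$th factor of $s_n$ is therefore at
most
\begin{equation}\label{factor}
\min\Big(2,\;7\Lambda e^{-{\rm dist}({\cal I}_0,{\cal I}_j)/4}
+7\sum_{1\le i<j}e^{-{\rm dist}({\cal I}_i,{\cal I}_j)/4}\Big)\:.
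\end{equation}

Let ${\cal C}_0,\dots,{\cal C}_h$ be the connected components of $\bigcup_{j\ge0}{\cal I}_j$, from left
to right. Since all $t_j\ge0$, we have ${\cal I}_0\subset{\cal C}_0$. Let $\ell_k$ be the length of
the gap between ${\cal C}_{k-1}$ and ${\cal C}_k$. Let $n_k$ be the number of vertices with
${\cal I}_j\subset{\cal C}_k$, increased by $\Lambda$ when $k=0$. Each ${\cal C}_k$ with $k\ge1$ has
length at least $2$.

For $k\ge1$ take the smallest $j$ with ${\cal I}_j\subset{\cal C}_k$. The intervals of smaller index
lie in earlier components. So for this $j$ the bound (\ref{factor}) is at most
\[
7M_k\,e^{-\ell_k/4}\:,\qquad M_k=\sum_{l<k}n_l\,e^{-(k-1-l)/2}\:.
\]
Since $\sum_kM_k\le3(n+\Lambda)$, we have $\prod_k7M_k\le e^{21(n+\Lambda)}$. Bounding the other
factors by $2$, we get
\[
|s_n|\le2^ne^{21(n+\Lambda)}\exp\Big(-\frac18\sum_k\ell_k\Big)\:.
\]
Finally, the intervals and the gaps cover $[0,t_n]$, so
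$t_n\le r+2n+2\sum_j|x_j|+\sum_k\ell_k$. $\Box$

\medskip
Choose $\lambda_0>0$, depending only on $\sigma$, so that ${\sf p}(2B_0)\le1/16$ whenever
$\lambda\le\lambda_0$.

\stm{Proposition 3.5.} {\em Let $\lambda\le\lambda_0$. The following bounds are uniform in $\ep$,
$\theta$ and $0\le T\le S$.

{\bf (a)} On a coherent vector $\Psi$, the $n$th term of (\ref{series}) has norm at most
$c_f2^{-n}$, and
\[
\|(\gamma^\ep_{T,S}(W(f))-W(f))\Psi\|+\|(\gamma^\ep_{0,S}(W(f))-\gamma^\ep_{0,T}(W(f)))\Psi\|
\le c_f\,e^{-T/16}\:.
\]

{\bf (b)} The vectors $\Psi^\ep_T=e^{iT(L+V_\ep)}\Omega_\theta$ satisfy
$\langle\Psi^\ep_T,L\Psi^\ep_T\rangle\le c$.}

\prf {\bf (a)} Each of the two differences is a sum over $n\ge1$ of terms $R_f(q)$ with
$|q|\le|s_n|1_{\{t_n\ge T\}}$. By Proposition 3.4 we can apply Proposition 3.2 with
$q_N=c_fB_0^ne^{-N/8}$ for $N\ge T$, and $q_N=0$ otherwise. For $\beta=2B_0$ it gives
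\[
\|R_f(q)\Psi\|\le c_f\,2^{-n}\sum_{N\ge T}e^{-N/8+N/16}\le c_f\,2^{-n}e^{-T/16}\:.
\]

{\bf (b)} Conservation of $L+V_\ep$ gives
\[
\langle\Psi^\ep_T,L\Psi^\ep_T\rangle=\omega_\theta(V_\ep)-\omega_\theta(\gamma^\ep_{0,T}(V_\ep))\:.
\]
Expand the last term by (\ref{series}) with $f=F_{z_0}$, where $z_0=(0,x_0,a_0)$. The term of
order zero cancels. In the others use $|\omega_\theta(W(F))|\le\bE\,e^{iX(F)}$ and
Proposition 3.4, whose factor $e^{|x_0|/8}$ is absorbed in $\mu$. The $n$th term is bounded by
\[
\frac{cB_0^n}{n!}\sum_Ne^{-N/8}\;\bE\Big(\cV_N^n\int Y_{z_0}\,d\mu(x_0,a_0)\Big)\:.
\]
The weight $Q$ is positive and invariant under time translations. Translate all $n+1$ vertices
by $t_0\in[0,1]$, average over $t_0$, and enlarge the range of every time variable to $[0,N+1]$.
This shows that the expectation is at most $\bE\,\cV_{N+1}^{n+1}$. By (\ref{mom}) with
$\beta=2B_0$, the $n$th term is at most $c(n+1)2^{-n}$. $\Box$

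\section{Holography and hidden symmetry.}

\sub{4.1}{Two holographic theorems}
The holographic map is obtained as follows. Express an interacting observable through the
Cauchy data at time $T$, read these as data of the free field, and apply the free
correspondence of \cite{MP}. Then let $T\to\infty$, so that the Cauchy surface approaches
${\bf F}$.

In the opposite direction, $\alpha_T\alpha^0_{-T}(W(f))$ is the exponential of the
{\em interacting} field, paired symplectically on the surface $t=T$ with the free solution
generated by $f$. Its limit is the boundary value of the interacting field on ${\bf F}$.

\stm{Theorem 4.1. (Algebraic holography).} {\em Let $\lambda\le\lambda_0$. For every $A\in\gA$
the strong limit
\[
\chi_{\bf F}(A)=\lim_{T\to+\infty}\alpha^0_T\,\alpha_{-T}(A)
\]
exists in the horizon algebra $\gM$. It has the following properties.

{\bf (a)} $\chi_{\bf F}$ is a unital $*$-homomorphism. For every $\theta\ge0$ the representation
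$\pi_\theta\circ\chi_{\bf F}$ is injective, and it is normal on each $\cA(I)$.

{\bf (b)} $\chi_{\bf F}\circ\alpha_t=\alpha^0_t\circ\chi_{\bf F}$, so the interacting evolution becomes
translation along ${\bf F}$. The algebra $\chi_{\bf F}(\cA(I))$ commutes with the horizon field in
the region $v\le\inf I$.

{\bf (c)} $\chi_{\bf F}(\alpha_T\alpha^0_{-T}(W(f)))\to W(f)$ strongly as $T\to+\infty$, with an
error $O(e^{-T/16})$ on coherent vectors. In particular $\chi_{\bf F}(\gA)''=\gM$.

{\bf (d)} Replace $g$ by $sg$ with $s\in[-1,1]$. For a coherent vector $\Psi$, the vector
$\chi_{\bf F}(W(f))\Psi$ is the sum of a power series in $s$ with radius of convergence at least
$2$.

The limit $T\to-\infty$ defines a map $\chi_{\bf P}$ with the corresponding properties on
${\bf P}$.}

\prf Put $\gamma_T=\alpha_T^0\alpha_{-T}$. By Proposition 3.3, the displayed bound of
Proposition 3.5(a) persists in the limit $\ep\to0$.

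{\em Step 1: Weyl operators.} Let $\gB$ be the set of $A\in\gM$ for which $\gamma_T(A)$ and
$\gamma_T(A^*)$ converge strongly. It is a $C^*$-algebra, and the limit $\chi_{\bf F}$ is a
$*$-homomorphism on it. Since $\gamma_T\alpha_t=\alpha^0_t\gamma_{T-t}$, the algebra $\gB$ is
$\alpha$-invariant and $\chi_{\bf F}\alpha_t=\alpha_t^0\chi_{\bf F}$ on it.

By Proposition 3.5(a), $\gB$ contains every $W(f)$. Hence it contains the $*$-algebra $\gA_0$
generated by all the $\alpha_t(W(f))$. By Proposition 3.3, every element of $\gA_0$ lies in some
$\cA(I)$. Moreover
\[
\chi_{\bf F}(\alpha_T\alpha^0_{-T}(W(f)))=\lim_{S\to\infty}\lim_{\ep\to0}\gamma^\ep_{T,S}(W(f))\:,
\]
so Proposition 3.5(a) gives the limit in (c). Thus $\chi_{\bf F}(\gA_0)''=\gM$, and
$\chi_{\bf F}(\gA_0)\Omega_\theta$ is dense in $\cH_\theta$.

{\em Step 2: uniform normality.} Fix $\theta$. We claim that the states
$\omega_\theta\circ\gamma_T$, $T\ge0$, are uniformly normal on each $\cA(I)$. They are norm limits
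of the vector states $\varphi_T^\ep$ of $\Psi^\ep_T$, so it is enough to treat these. For
$\theta=0$ the claim follows from Propositions 3.5(b) and 2.2(b).

Let $\theta>0$. Then $\Psi_T^\ep=u\Omega_\theta$ for the unitary
$u=e^{iT(L+V_\ep)}e^{-iTL}\in\gM$. The relative Tomita operator $Au\Omega_\theta\mapsto A^*\Omega_\theta$
is $u$ times the Tomita operator of $\Omega_\theta$. Hence the relative modular operator is
$e^{-L/\theta}$, and Araki's relative entropy \cite{Ar76} is
\[
S(\varphi^\ep_T\|\omega_\theta)=\theta^{-1}\langle\Psi_T^\ep,L\Psi_T^\ep\rangle\le c/\theta\:.
\]
For $0\le e\le1$, monotonicity of the relative entropy under the measurement $\{e,1-e\}$ gives
\[
\varphi_T^\ep(e)\,\log(1/\omega_\theta(e))\le c/\theta+\log2\:.
\]
So for $\theta>0$ the family is uniformly normal on all of $\pi_\theta(\gM)$.

{\em Step 3: local algebras.} Let $A\in\cA(I)$. By Kaplansky's theorem, $A$ is the strong limit
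of a bounded net $A_i\in\cW(I)$. By Step 2, $\sup_T\|\gamma_T(A-A_i)\Omega_\theta\|\to0$. Hence
$\gamma_T(A)\Omega_\theta$ converges. For $B\in\gA_0$ the product $AB$ is again local, and
\[
\gamma_T(A)\chi_{\bf F}(B)\Omega_\theta-\gamma_T(AB)\Omega_\theta\to0\:.
\]
So $\gamma_T(A)$ converges on a dense subspace of each $\cH_\theta$. Therefore $\gA\subset\gB$.

If $A_i\to0$ strongly and boundedly in $\cA(I)$, then
\[
\|\chi_{\bf F}(A_i)\chi_{\bf F}(B)\Omega_\theta\|\le\sup_T\|\gamma_T(A_iB)\Omega_\theta\|\to0\:.
\]
Thus $\pi_\theta\circ\chi_{\bf F}$ is normal on $\cA(I)$. A normal representation of a factor is
isometric. By Proposition 2.2(a), $\pi_\theta\circ\chi_{\bf F}$ is therefore isometric on $\gA$. This
proves (a), (c) and the first part of (b).

{\em Step 4: the remaining assertions.} By Proposition 3.3,
$\gamma_T(\cA(I))\subset\alpha^0_T(\cA(I_T))$. The latter algebra is generated by operators $W(f)$
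with $f$ supported in $v>\inf I$. The corresponding solutions vanish on the part $v\le\inf I$ of
${\bf F}$. This completes (b).

For the coupling $sg$, the $n$th term of (\ref{series}) is multiplied by $s^n$. By
Proposition 3.5(a), the series applied to $\Psi$ is bounded on compact subsets of the complex disc
$|s|<2$, uniformly in $\ep$ and $S$. For $s\in[-1,1]$ it converges as $\ep\to0$ and then
$S\to\infty$. Vitali's theorem on holomorphic functions gives (d).

Time reflection gives the statements for ${\bf P}$. $\Box$

\stm{Remarks}. {\bf (1)} For $g=0$ the map $\chi_{\bf F}$ is the massive case of Theorem 3.1 of
\cite{MP}, written in Weyl form and extended to the local von Neumann algebras.

\noindent{\bf (2)} Being normal, $\chi_{\bf F}$ carries every self-adjoint operator affiliated with
$\cA(I)$ to the horizon, through its spectral projections. This includes the smeared time-zero
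Wick monomials $:\!\phi^n\!:$ and, by (b), their interacting time evolutions.

\noindent{\bf (3)} The hypothesis holds for $g=g_0(1+y)^{-4}$ with $g_0$ small. It also holds for a
coupling of any constant strength in a sufficiently thin layer $0<y<y_0$ at the horizon.

\medskip
The second theorem identifies the Hilbert spaces. It includes the fact that the two horizons
lead to the same interacting state.

\stm{Theorem 4.2. (Unitary holography).} {\em Let $\lambda\le\lambda_0$ and $\theta\ge0$.

{\bf (a)} The states $\omega_\theta\circ\chi_{\bf F}$ and $\omega_\theta\circ\chi_{\bf P}$ coincide.
This state $\omega^g_\theta$ is locally normal. It is a ground state of $(\gA,\alpha)$ if $\theta=0$,
and a KMS state at temperature $\theta$ otherwise.

{\bf (b)} Let $(\cH^g_\theta,\pi^g_\theta,\Omega^g_\theta)$ be its GNS triple, and let $H^g_\theta$ be
the generator of $\alpha$ which annihilates $\Omega_\theta^g$. There is a unitary operator
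$U_{\bf F}$ from $\cH_\theta^g$ onto the Hilbert space $\cH_\theta$ of the field on ${\bf F}$ such that
\[
U_{\bf F}\Omega^g_\theta=\Omega_\theta\:,\qquad
U_{\bf F}\,\pi^g_\theta(A)\,U_{\bf F}^{-1}=\pi_\theta(\chi_{\bf F}(A))\:,\qquad
U_{\bf F}H^g_\theta U_{\bf F}^{-1}=L|_{\cH_\theta}\:.
\]
The same holds for ${\bf P}$. The scattering operator $U_{\bf F}U_{\bf P}^{-1}$ is unitary and
conserves the energy.

{\bf (c)} The representation $\pi_0^g$ is irreducible. The Hamiltonian $H^g_0$ has the simple
eigenvalue $0$, and the rest of its spectrum is absolutely continuous and fills $[0,\infty)$.}

\prf By Theorem 4.1(a) and (b), both states are locally normal and inherit the ground state or
KMS property of $\omega_\theta$. We show that they coincide.

Let $\theta>0$. By Step 2 above, every weak$^*$ limit point of $\omega_\theta\circ\gamma_T$ as
$T\to+\infty$ is a normal state of the factor $\pi_\theta(\gM)$. On the weakly dense,
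$\alpha$-invariant subalgebra $\pi_\theta(\gA)$ it agrees with $\omega_\theta\circ\chi_{\bf F}$. So it
is a KMS state of $(\pi_\theta(\gM),\alpha)$. The same applies to $T\to-\infty$. A factor has at most
one normal KMS state for a given dynamics and temperature \cite[\S5.3]{BRo}. Hence the two states
are equal.

By Propositions 3.3 and 3.5(a), $\omega_\theta(\chi_{\bf F}(W(f)))$ is a uniform limit of continuous
functions of $\theta\in[0,1]$. The same is true for ${\bf P}$. Letting $\theta\to0$, we see that the
two ground states agree on $\cW$. By local normality they agree on $\gA$. This proves (a).

By Theorem 4.1(c), $\Omega_\theta$ is cyclic for $\pi_\theta\circ\chi_{\bf F}$. So (b) follows from the
uniqueness of the GNS triple and Theorem 4.1(b). Finally $\pi_0(\gM)$ consists of all bounded
operators on $\gF$, and $L|_{\cH_0}=d\Gamma(E)$. This gives (c). $\Box$

\sub{4.2}{The $SL(2,\bR)$ symmetry of the interacting field}
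Let $\theta=0$. The one-particle space of the horizon consists of the real functions $\varphi(v)$,
modulo constants, with finite $\dot H^{1/2}$ norm. The M\"obius group acts on it unitarily by
$\varphi\mapsto\varphi\circ M^{-1}$. This is the representation with $k=1$ in Section 4 of
\cite{MP}. Let $\Gamma(M)$ be its second quantization.

Put $W^{\rm out}(\varphi)=U_{\bf F}^{-1}W_{\bf F}(\varphi)U_{\bf F}$, where $W_{\bf F}(\varphi)$ is the
horizon Weyl operator. Suppose $\varphi$ is the restriction to ${\bf F}$ of the solution generated
by $f$. Then Theorem 4.1(c) gives
\[
W^{\rm out}(\varphi)=\lim_{T\to+\infty}\pi_0^g\left(\alpha_T\alpha^0_{-T}(W(f))\right)
\]
in the strong topology. Such $\varphi$ are dense, so $W^{\rm out}$ is the boundary value of the
interacting field.

\stm{Theorem 4.3.} {\em Let $\lambda\le\lambda_0$. The operators
${\cal U}(M)=U_{\bf F}^{-1}\Gamma(M)U_{\bf F}$ form a strongly continuous unitary representation of
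$SL(2,\bR)$ on $\cH^g_0$ which fixes the interacting ground state. The translations of $v$ are
generated by the interacting Rindler Hamiltonian $H^g_0$. The symmetry is manifest on the horizon:
\[
{\cal U}(M)\,W^{\rm out}(\varphi)\,{\cal U}(M)^{-1}=W^{\rm out}(\varphi\circ M^{-1})\:.
\]
This relation and the invariance of $\Omega^g_0$ determine ${\cal U}$.}

\prf The operators $\Gamma(M)$ fix $\Omega_0$ and transform $W_{\bf F}$ in the stated way, and their
translation subgroup is generated by $H_0$. Theorem 4.2(b) transfers these properties to
$\cH_0^g$. Uniqueness holds because $\Omega^g_0$ is cyclic for the operators
$W^{\rm out}(\varphi)$. $\Box$

\section{Discussion and open problems.}

In \cite{MP} the horizon theory does not depend on the mass of the bulk field. For the models
considered here it does not depend on the interaction either. Different potentials give
different embeddings of the bulk algebra in the same chiral theory. One embedding serves for the
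Rindler vacuum, for the Unruh temperature and for every other temperature. This is possible
because the Coulomb gas of the Rindler vacuum dominates those of all the other states.

Three restrictions remain. First, the coupling must decay at spatial infinity, so the Poincar\'e
invariant model with constant $g$ is not covered. In that case $G$ is not absolutely integrable
over the future of a point in the wedge, and one would have to exploit its oscillations. Second,
the coupling must be small, and we have made no attempt to optimize $\lambda_0$. Third, we
assumed $a^2<2\pi$, because Proposition 3.1 averages in time at fixed $x$. Averaging in both
variables might reach the range $a^2<4\pi$ of \cite{BR,BFR,BPR}, but we have not proved this.

\end{document}
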